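\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{center}
{\bf \Large A Dissociation Law and the Melting Order of Quarkonium in a Quark-Gluon Plasma}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{1cm}
\begin{abstract}
\noindent
I derive the relation between the string tension $b$, the quark mass $m_Q$, the Coulomb coupling $\alpha$ and the screening mass at which a state of the screened Cornell potential dissolves. At dissociation, the maximum of $m_Qr^2[V(\infty)-V(r)]$ lies between $\pi N^2/2e$ and $\pi^2N^2/e^2$ for every state of principal quantum number $N$, and neither constant can be improved. I then prove that a state without radial nodes and any other state exchange their order of melting at most once as $b/\alpha^3m_Q^2$ grows. The 2S and 1P states do exchange it, at a value between 3.1 and 19.4.
\end{abstract}

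A heavy meson in a quark-gluon plasma loses its binding when the medium screens the color charges of its quarks [1]. At high temperature the interaction has the Debye form
\begin{equation}
V=-\frac{\alpha}{r}\,e^{-m_{el}r}\,,\qquad \alpha=\frac43\alpha_s\,,
\label{debye}
\end{equation}
where $m_{el}$ is the inverse screening length. With an exponential trial function, Benzahra [2] estimated that the 1S state dissolves at $m_{el}=\alpha m_Q/2$. For the Cornell potential $-\alpha/r+br$ he set the variational energy to zero and obtained $b=\frac{8}{81}\alpha^3m_Q^2$. The unscreened potential has no continuum, however, so that condition does not mark a threshold. I will use the screened Cornell potential of Karsch, Mehr and Satz [3],
\begin{equation}
V=-\frac{\alpha}{r}\,e^{-m_{el}r}+\frac{b}{m_{el}}\left(1-e^{-m_{el}r}\right),
\label{kms}
\end{equation}
which contains both potentials as limits. The combination found in [2],
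\begin{equation}
\kappa=\frac{b}{\alpha^3m_Q^2}\,,
\end{equation}
turns out to decide the order in which the states melt.

The thresholds of (\ref{kms}) have been computed for particular parameters [3]. For $b=0$ and for $\alpha=0$ there are tables, approximate formulas and WKB asymptotics [4,5], and for $b=0$ the tables now reach 60 digits [6]. They show that 2S outlives 1P when $b=0$, while 1P outlives 2S when $\alpha=0$. Less has been proved for all states at once. For (\ref{debye}), Hall's envelope bound [7] shows that a state of principal quantum number $N$ is bound if $m_{el}<\alpha m_Q/eN^2$. Wang, Jia, Wu and Chen [8] recently raised this to $0.56805\,\alpha m_Q/N^2$ for S states. The counting bounds of Brau and Calogero [9] reach the WKB coefficient $2/\pi$ as $N\to\infty$. The level-ordering theorem of Baumgartner, Grosse and Martin [10] requires $\nabla^2V$ to have one sign, which fails for (\ref{kms}) when $2b>\alpha m_{el}^2$. To my knowledge, the sharp bounds (\ref{swave}) and (\ref{law}) and the single-exchange property proved below are new.

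The reduced mass is $m_Q/2$. Put
\begin{equation}
x=m_{el}r=e^t\,,\qquad A=\frac{\alpha m_Q}{m_{el}}\,,\qquad B=\frac{b\,m_Q}{m_{el}^3}\,,
\end{equation}
so that $\kappa=B/A^3$. For a reduced radial function $u=x^{1/2}w$, the energy measured from $V(\infty)$ is a positive multiple of
\begin{align}
\mathcal F[u]&=\int_0^\infty\left[u'^2+\frac{l(l+1)}{x^2}u^2-\Big(\frac Ax+B\Big)e^{-x}u^2\right]dx\nonumber\\
&=\int_{-\infty}^{\infty}\left[\dot w^2+(l+\tfrac12)^2w^2-Ww^2\right]dt\,,\qquad W=x(A+Bx)e^{-x}\,.
\label{form}
\end{align}
A dot means $d/dt$, and $w$ ranges over $H^1(\mathbb R)$. The state $(n,l)$, with $n$ radial nodes and $N=n+l+1$, is bound when $\mathcal F$ is negative definite on a space of dimension $n+1$. Both $A$ and $B$ fall as $m_{el}$ rises, so each state is bound precisely below one critical value of $m_{el}$. At that value the zero-energy equation has a solution with $n$ nodes which behaves as $x^{l+1}$ at the origin and as $x^{-l}$ at infinity.

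I will need Sturm's comparison theorem with singular end points [11]. Let $-\psi''+U\psi=E\psi$ and $-\chi''+U_0\chi=E_0\chi$ on the same open interval, and let $\psi$ and $\chi$ each have $n$ zeros. {\it If $U>U_0$ and $\int\psi^{-2}ds$ diverges at both ends, then $E>E_0$.} Indeed, $\chi$ has no zero on one of the $n+1$ nodal intervals of $\psi$, and both functions may be taken positive there. If $E\le E_0$, then $(\psi^2(\chi/\psi)')'<0$. This makes $\chi/\psi$ a positive, strictly concave function of the variable $\int\psi^{-2}ds$, which runs over the whole line. No such function exists.

I compare with the P\"oschl-Teller potentials on $0<s<S$,
\begin{equation}
U_{p,q}=\Big(\frac{\pi}{2S}\Big)^2\left[\frac{p^2-\frac14}{\sin^2\phi}+\frac{q^2-\frac14}{\cos^2\phi}\right],\qquad \phi=\frac{\pi s}{2S}\,,\qquad p,q\ge0\,.
\end{equation}
Their solutions $\psi=\sin^{p+1/2}\phi\,\cos^{q+1/2}\phi\;P_n^{(p,q)}(\cos2\phi)$ have $n$ zeros and energy $(\pi/2S)^2(2n+1+p+q)^2$. For them $\int\psi^{-2}ds$ diverges at both ends.\\

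I begin with the Debye potential, $B=0$. The $N$th S state is at threshold when $u''+AQu=0$ with $Q=e^{-x}/x$. Define
\begin{equation}
I=\int_0^{\sqrt x}e^{-z^2/2}dz\,,\qquad J=\sqrt{\pi/2}-I\,,\qquad s=\int_0^x\sqrt Q\,dx=2I\,.
\end{equation}
Then $S=\sqrt{2\pi}$, $\phi=\sqrt{\pi/2}\,I$ and $\pi/2-\phi=\sqrt{\pi/2}\,J$. As functions of $s$, both $Q^{1/4}u$ and $Q^{-1/4}u'$ satisfy Schr\"odinger equations with energy $A$. Their potentials are, respectively,
\begin{equation}
U=\frac{e^x}{16}\Big(\frac3x-2-x\Big)\,,\qquad \tilde U=\frac{e^x}{16}\Big(3x+6-\frac1x\Big)\,.
\end{equation}

Both functions have $N-1$ zeros. This is because $u''$ has the sign of $-u$, so that $u'$ vanishes once between consecutive zeros of $u$, the origin included. After the last zero of $u$, it tends monotonically to 0. For $\psi=Q^{-1/4}u'$, the integral $\int\psi^{-2}ds=\int Q\,u'^{-2}dx$ diverges at both ends, since $u'(0)\neq0$ and $u'\sim Au(\infty)Q$ at infinity.

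To bound the comparison potentials, I use
\begin{equation}
\frac1{I^2}\ge\frac1x+\frac13\,,\qquad \frac1{J^2}\le e^x\rho\,,\qquad \rho=x+2-D\,,\qquad D=\frac3{2x+3}\,.
\end{equation}
The first inequality follows by integrating $e^{-z^2/2}\le(1+z^2/3)^{-3/2}$. For the second, note that $J-e^{-x/2}\rho^{-1/2}$ vanishes at infinity and decreases wherever $\rho^3>x(\rho+\rho')^2$. This holds for all $x>0$, because
\begin{equation}
(2x+3)^4\left[\rho^3-x(\rho+\rho')^2\right]=24x^5+116x^4+102x^3-9x^2+45x+81\,.
\end{equation}
On $(0,\pi/2)$ the function $\sin^{-2}z-z^{-2}$ increases from $1/3$ to $1-4/\pi^2$. Therefore
\begin{equation}
\frac{\pi}{2\sin^2\phi}>\frac1x+\frac13+\frac\pi6\,,\qquad \frac{\pi}{2\cos^2\phi}<e^x\rho+\frac\pi2-\frac2\pi\,.
\end{equation}
Since $\frac{4\pi}3-\frac6\pi-\frac13<2<1+\frac{2\pi}9+\frac{10}{9\pi}$, these give
\begin{align}
16\,U_{0,1}&<3e^x\rho-\frac1x+2\le16\,\tilde U\,,\label{c1}\\
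16\,U_{1,1/3}&>\frac3x+2-\frac59e^x\rho\ge16\,U\,.\label{c2}
\end{align}

The last step in (\ref{c1}) amounts to $3D\ge(1-e^{-x})/x+2e^{-x}$. The right side of this is at most $2/(2+x)+2/(1+x)$, which is at most $9/(2x+3)$. For the last step in (\ref{c2}), use $D\ge1-2x/3$. It is then enough to have
\[
e^x\Big(3-\frac{13}9x-\frac2{27}x^2\Big)\le3+2x\,.
\]
The Taylor series of the left side is $3+\frac{14}9x$ followed by negative terms only, so this holds.

Sturm's theorem now gives $\frac\pi2N^2<A<\frac\pi2(N+\frac16)^2$. Thus {\it the $N$th S state of the Debye potential dissolves at a screening mass which satisfies}
\begin{equation}
\frac{2\alpha m_Q}{\pi(N+\frac16)^2}<m_{el}<\frac{2\alpha m_Q}{\pi N^2}\,.
\label{swave}
\end{equation}
The lower bound exceeds that of [8] for every $N\ge3$. The upper bound holds for all $l$. To see this, I use the theorem of [10]: if $\nabla^2V<0$ for $r>0$ and the state $(n,l+1)$ is bound, then $(n+1,l)$ is bound and lies below it. Here $\nabla^2V=m_{el}^2V<0$, so the S state is the last one with a given $N$ to dissolve.\\

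Next I take the string term alone, $A=0$. Put $\zeta=e^{-x/2}$ and $\lambda=l(l+1)$. At threshold, $\zeta^{1/2}u$ satisfies a Schr\"odinger equation on $0<\zeta<1$ with energy $4B$ and potential
\begin{equation}
U=\frac{\lambda}{\zeta^2\ln^2\zeta}-\frac1{4\zeta^2}\,.
\end{equation}
For $l=0$ the solution is $u=J_0(2\sqrt B\,\zeta)$, so $2\sqrt B$ is the $N$th zero of $J_0$. The classical bounds on these zeros [12] give
\begin{equation}
\pi^2(N-\tfrac14)^2<4B<\pi^2N^2\qquad(l=0)\,.
\label{bessel}
\end{equation}

For $l\ge1$, I use $\ln(1/\zeta)\ge2(1-\zeta)/(1+\zeta)$ and then the inequality of the arithmetic and geometric means:
\[
\frac1{\zeta^2\ln^2\zeta}\le\frac1{4\zeta^2}+\frac1{(1-\zeta)^2}+\frac1\zeta+\frac1{1-\zeta}\le\frac9{16\zeta^2}+\frac{25}{16(1-\zeta)^2}+\frac{56}{45}\,.
\]
Choose $S=1$, $p^2=9\lambda/16$ and $q^2=25\lambda/16+1/4$. Because $\lambda\ge2$ and $\sin^{-2}z\ge z^{-2}+1/3$,
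\[
U_{p,q}\ge\frac{9\lambda-4}{16\zeta^2}+\frac{25\lambda}{16(1-\zeta)^2}+\frac{\pi^2}{12}\Big(\frac{17\lambda}8-\frac14\Big)>U\,.
\]
Also $p+q<2\sqrt{\lambda+1/4}=2l+1$. Sturm's theorem therefore gives
\begin{equation}
4B<\pi^2N^2\qquad\mbox{for all states.}
\label{string}
\end{equation}

For nodeless states there is a better bound. The trial function $u=x^Ne^{-\gamma x/2}$ gives $4B\le\gamma^2(1+1/\gamma)^{2N+1}$ at threshold. With $\gamma=N-\frac12$ this becomes
\begin{equation}
4B\le N^2\exp\Big[2-\sum_{k\ge1}\Big(\frac1k-\frac2{2k+1}\Big)\frac1{(2N)^{2k}}\Big]<e^2N^2\qquad(n=0)\,.
\label{nodeless}
\end{equation}

Now I keep both terms of (\ref{kms}). The derivative of $W$ is
\begin{equation}
\dot W=xe^{-x}\,\Pi(x)\,,\qquad \Pi(x)=A+(2B-A)x-Bx^2\,.
\end{equation}
The polynomial $\Pi$ has a single positive zero $x=1+\theta$, where $0\le\theta\le1$ and $\theta/(1-\theta^2)=B/A$. There $W$ takes its maximum,
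\begin{equation}
M=\max_r\,m_Qr^2\,[V(\infty)-V(r)]=(1+\theta)\,[A+(1+\theta)B]\,e^{-1-\theta}\,.
\end{equation}
With $\xi=x/(1+\theta)$, which only shifts $t$, the shape of the well depends on $\theta$ alone:
\[
\frac WM=\xi(1-\theta+\theta\xi)\,e^{(1+\theta)(1-\xi)}\,,\qquad \frac{\partial}{\partial\theta}\ln\frac WM=-\frac{\theta(\xi-1)^2}{1-\theta+\theta\xi}\le0\,.
\]
The state $(n,l)$ is therefore bound exactly when $M$ exceeds a number $M_{nl}(\theta)$, and this number does not decrease with $\theta$. Comparing with tangent potentials in this way is the idea of Hall's envelope method [7].

Solving for the physical parameters, I find that dissociation occurs on the curve
\begin{equation}
b=\frac{\theta(1+\theta)e^{-2-2\theta}}{(1-\theta)^3M_{nl}^2(\theta)}\,\alpha^3m_Q^2\,,\qquad m_{el}=\frac{(1+\theta)e^{-1-\theta}}{(1-\theta)M_{nl}(\theta)}\,\alpha m_Q\,.
\label{curve}
\end{equation}
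This replaces both relations of [2], and it holds for every state.

At $\theta=0$ one has $M=A/e$, and at $\theta=1$ one has $M=4B/e^2$. Moreover, (\ref{form}) shows that a state at threshold has $M>(l+\frac12)^2$. Combining these facts with the upper bound in (\ref{swave}) and with (\ref{string}) and (\ref{nodeless}) gives the dissociation law. {\it For all $n$, $l$ and $\theta$,}
\begin{equation}
\frac{\pi}{2e}N^2<M_{nl}(\theta)<\frac{\pi^2}{e^2}N^2\,,\qquad\qquad (l+\tfrac12)^2<M_{0l}(\theta)<(l+1)^2\,.
\label{law}
\end{equation}
By (\ref{swave}) and (\ref{bessel}), the S states approach the constant $\pi/2e$ at $\theta=0$ and the constant $\pi^2/e^2$ at $\theta=1$ as $N\to\infty$. So neither constant can be improved.\\

I turn to the order of melting, with $b$, $\alpha$ and $m_Q$ held fixed while $m_{el}$ rises. Among nodeless states, higher $l$ melts first. For the other pairs containing a nodeless state I will prove the following.

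{\it For any two states $(0,l)$ and $(n,l')$ with $n\ge1$, there is a number $\kappa_*\in[0,\infty]$ such that $(n,l')$ melts after $(0,l)$ when $0<\kappa<\kappa_*$, and before it when $\kappa>\kappa_*$.}

Let $-L_0^2<-L_1^2<\cdots$ be the negative eigenvalues of $-d^2/dt^2-W$ on the line, and put $L_n=0$ if the $n$th one does not exist. By (\ref{form}), the state $(n,l')$ is bound exactly when $L_n>l'+\frac12$. Write $\langle\cdot\rangle_n$ for an expectation in the $n$th eigenfunction. The Hellmann-Feynman theorem gives
\[
\partial L_n^2/\partial A=\langle xe^{-x}\rangle_n\,,\qquad \partial L_n^2/\partial B=\langle x^2e^{-x}\rangle_n\,.
\]

The nodeless state melts on the curve $L_0(A,B)=l+\frac12$. On this curve $dA/dB=-R$, where $R=\langle x^2e^{-x}\rangle_0/\langle xe^{-x}\rangle_0>0$. Hence $\kappa$ increases from 0 to $\infty$ along it, and wherever $L_n>0$,
\begin{equation}
\frac{dL_n^2}{dB}=\langle f\rangle_n\,,\qquad f=(x-R)\,xe^{-x}\,,\qquad \langle f\rangle_0=0\,.
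\end{equation}
It suffices to show that $\langle f\rangle_n<0$ for $n\ge1$ and $A,B>0$. The continuous function $L_n$ is then strictly decreasing wherever it is positive, so it passes through $l'+\frac12$ at most once. I do this by constructing an increasing function $h$ for use in a hypervirial identity. The construction is an infinitesimal analogue of the comparison of spectra by contracting maps, as developed by Milman [13].

Let $w>0$ be the ground state, and put
\[
y=\dot w/w\,,\qquad P=\dot w^2+(W-L_0^2)w^2\,.
\]
The function $P$ vanishes at both ends, and $\dot P=\dot Ww^2$ changes sign once, from positive to negative. Hence $P>0$ and $\dot y=-P/w^2<0$. So $y$ decreases from $L_0$ to $-L_0$ and has a single zero, $t_0$. Define
\begin{equation}
H(t)=\frac1{2P(t)}\int_{-\infty}^tfw^2\,dt\,.
\end{equation}
Since $f$ changes sign once, from negative to positive, and $\langle f\rangle_0=0$, the function $H$ is negative.

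To see that $H$ increases, fix $t_1$ and put $c=H(t_1)<0$. Then
\[
2P\,(H-c)=\int_{-\infty}^t\left[x-R-2c\,\Pi(x)\right]xe^{-x}w^2\,dt
\]
vanishes at $-\infty$, at $t_1$ and at $+\infty$. By Rolle's theorem, the quadratic in brackets has a zero on each side of $t_1$. Its leading coefficient $2cB$ is negative, so it is positive at $t_1$. Thus $\dot H(t_1)>0$. By l'H\^opital's rule $H(-\infty)=-R/2A$, so $H$ is also bounded.

Next define
\begin{equation}
k=\frac1y\int_{t_0}^tH\dot y\,dt\,,\qquad h=k-w^2\int_{t_0}^t\frac{\dot k}{w^2}\,dt\,.
\label{kh}
\end{equation}
If $H$ is regarded as a function of $y$, then $k=\int_0^1H(\tau y)\,d\tau$. Therefore $k$ is smooth and bounded, and $\dot k>0$. Differentiating $h$ gives
\begin{equation}
\dot h=2y\,(h-k)\,.
\label{hdot}
\end{equation}
Both $y$ and $h-k$ have the sign of $t_0-t$, so $\dot h>0$ for $t\ne t_0$. It follows that $h(t)$ lies between $k(t_0)$ and $k(t)$.

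Equations (\ref{kh}) and (\ref{hdot}) say that $yh-\frac12\dot h=\int_{t_0}^tH\dot y\,dt$, whence
\begin{equation}
\dot yh+y\dot h-\tfrac12\ddot h=H\dot y\,.
\label{hddot}
\end{equation}
Since $y$ and $\dot y=L_0^2-W-y^2$ are bounded, so are $h$, $\dot h$ and $\ddot h$.

For any eigenfunction $v$ with eigenvalue $-L^2$, direct differentiation gives the hypervirial identity
\begin{multline}
\frac{d}{dt}\Big[h\dot v^2-\dot h\,v\dot v+\big((W-L^2)h+\tfrac12\ddot h\big)v^2\Big]\\
=\tfrac12\Big[\dddot h+4(W-L^2)\dot h+2\dot Wh\Big]v^2\,.
\label{hyper}
\end{multline}
For $v=w$, equation (\ref{hddot}) multiplied by $-w^2$ shows that the bracket on the left equals $HP=\frac12\int_{-\infty}^tfw^2dt$. Consequently
\[
\dddot h+4(W-L_0^2)\dot h+2\dot Wh=f\,.
\]
Now take $v$ to be the $n$th eigenfunction and integrate (\ref{hyper}) over the line. The boundary terms vanish because $v$ and $\dot v$ decay exponentially. What remains is
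\begin{equation}
\langle f\rangle_n=-4\,(L_0^2-L_n^2)\,\langle\dot h\rangle_n<0\,,
\end{equation}
which completes the proof.\\

The bounds (\ref{law}) show which states can take part in an exchange. Let $N_0=l+1$ belong to the nodeless state and $N$ to the other one. For every $\kappa$, the other state melts first if $N\ge\sqrt{2e/\pi}\,N_0$, and it melts last if $N\le(e/\pi)(N_0-\frac12)$.

This window is sharp up to additive constants. Consider an S state with
\begin{equation}
\frac e\pi N_0+\frac14\le N\le\sqrt{\frac{2e}\pi}\Big(N_0-\frac12\Big)-\frac16\,.
\label{window}
\end{equation}
By (\ref{swave}), (\ref{bessel}) and (\ref{law}), it melts after the nodeless state when $b=0$ and before it when $\alpha=0$. {\it Every S state in the range} (\ref{window}) {\it therefore exchanges its order with the nodeless state exactly once.} The range includes $N=N_0$ for every $N_0\ge3$.

For $N=N_0=2$ the two states are 2S and 1P, and two points of the $(A,B)$ plane locate the exchange. The first point is $A=1.25$, $B=6.15$, where $\kappa=3.1488$. The inequality of Keller [14] and of Glaser, Martin, Grosse and Thirring [15] states that $L_0^5\le\frac5{36}\int W^3dt$. It gives
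\[
L_0^5\le\frac5{36}\cdot\frac{18A^3+54A^2B+72AB^2+40B^3}{243}<7.581<(3/2)^5\,,
\]
so 1P is not bound.

For 2S, put $\epsilon=1-e^{-x}$. On the functions $\epsilon^i$ the $l=0$ form has the matrix
\[
\mathcal F_{ij}=\frac{ij}{(i+j-1)(i+j)}-Ac_{i+j}-\frac B{i+j+1}\,,\qquad c_m=-\sum_{a=0}^m(-1)^a\binom ma\ln(a+1)\,.
\]
Here $c_2=0.287682$, $c_4=0.116655$ and $c_6=0.068664$, so that
\[
\mathcal F_{11}=-1.90960\,,\qquad \mathcal F_{13}=-1.12582\,,\qquad \mathcal F_{33}=-0.66440\,.
\]
The determinant of this block is $0.0013>0$. The block is thus negative definite, and 2S is bound.

The second point is $A=0.7$, $B=6.64$, where $\kappa<19.4$. Between $x^2e^{-\beta x}$ and $x^2e^{-\beta'x}$, the $l=1$ form has the matrix element
\[
24\left[\frac{\beta\beta'}{\sigma^5}-\frac{B+A(\sigma+1)/4}{(\sigma+1)^5}\right],\qquad \sigma=\beta+\beta'\,.
\]
For the exponents $0.3$ and $0.9$, the bracket has diagonal entries $0.497465$ and $0.001438$ and off-diagonal entry $-0.027805$. The determinant is negative, so 1P is bound.

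For $l=0$, the inequality $1/x\le1/\epsilon-\frac12$ gives
\[
\mathcal F[u]\ge\int_0^1\Big[(1-\epsilon)\Big(\frac{du}{d\epsilon}\Big)^2-\frac A\epsilon u^2-B'u^2\Big]d\epsilon\,,\qquad B'=B-\frac A2=6.29\,.
\]
Expand $u$ in the complete set $\epsilon P_{j-1}^{(0,1)}(2\epsilon-1)$, $j\ge1$, normalized with the weight $1/\epsilon$. The right side becomes the matrix ${\rm diag}(j^2-A)-B'T$. Here $T$ is the tridiagonal matrix of multiplication by $\epsilon$, so $T\le1$ and
\[
T_{jj}=\frac{2j^2}{4j^2-1}\,,\qquad T_{j,j+1}^2=\frac{j(j+1)}{4(2j+1)^2}\,.
\]
The block $j\ge4$ is at least $16-A-B'=9.01$ times the identity, and I replace it by this lower bound. Eliminating $j=4,3,2,1$ in turn gives the pivots $9.01$, $4.796$, $-0.550$ and $0.106$. Only one is negative, so 2S is not bound. Hence {\it 2S and 1P exchange their order exactly once, and}
\begin{equation}
3.1<\kappa_*<19.4\,.
\end{equation}

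\begin{center}
{\bf \large Conclusion}
\end{center}

Every state of the screened Cornell potential dissolves on a curve (\ref{curve}), whose one unknown function obeys the sharp bounds (\ref{law}). As $b/\alpha^3m_Q^2$ grows, a nodeless state can overtake another state in the order of survival, but it can never fall behind again. For $b=0.19\ {\rm GeV}^2$, $\alpha=0.47$ and $m_Q=1.3$ or $4.7$ GeV, one has $\kappa\approx1.1$ for charm and $\kappa\approx0.08$ for bottom. Both are below $\kappa_*$. In this model, therefore, $\psi(2S)$ outlives $\chi_c(1P)$ and $\Upsilon(2S)$ outlives $\chi_b(1P)$, although 2S is the higher level in the vacuum.

These results concern the real, spin-independent potential (\ref{kms}). They do not include the thermal width which comes from its imaginary part [16]. I have not proved the single-exchange property for two states which both have radial nodes, such as 3S and 2P. For such a pair, (\ref{law}) shows only that the one with larger $N$ melts first when the ratio of the principal quantum numbers is at least $\sqrt{2\pi/e}$.

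\begin{center}
{\bf \large References}
\end{center}
\noindent
[1] T. Matsui and H. Satz, Phys. Lett. B 178, 416 (1986). \newline
[2] S. C. Benzahra, A New Property of the Quark-Antiquark Potential in a Quark-Gluon Plasma, arXiv preprint (June 2000). \newline
[3] F. Karsch, M. T. Mehr and H. Satz, Z. Phys. C 37, 617 (1988). \newline
[4] B. Silvestre-Brac, C. Semay and F. Buisseret, arXiv:0811.0287. \newline
[5] E. Z. Liverts and N. Barnea, arXiv:1104.3680. \newline
[6] G. Bunker, Numerical Computation of Critical Binding Parameters of Screened Coulomb Potentials, Atoms (2026). \newline
[7] R. L. Hall, J. Phys. A 25, 1373 (1992). \newline
[8] X.-K. Wang, H. Jia, S. Wu and Z.-B. Chen, arXiv:2610.39136, Proposition 1. \newline
[9] F. Brau and F. Calogero, arXiv:math-ph/0210046; see also arXiv:math-ph/0402022. \newline
[10] B. Baumgartner, H. Grosse and A. Martin, Phys. Lett. B 146, 363 (1984). \newline
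[11] D. Aharonov and U. Elias, J. Math. Anal. Appl. 371, 759 (2010). \newline
[12] G. N. Watson, A Treatise on the Theory of Bessel Functions, 2nd ed. (Cambridge University Press, Cambridge, 1944), Chapter XV. \newline
[13] E. Milman, Spectral Estimates, Contractions and Hypercontractivity, arXiv:1508.00606. \newline
[14] J. B. Keller, J. Math. Phys. 2, 262 (1961). \newline
[15] V. Glaser, A. Martin, H. Grosse and W. Thirring, in Studies in Mathematical Physics (Princeton University Press, Princeton, 1976), p. 169. \newline
[16] M. Laine, O. Philipsen, P. Romatschke and M. Tassler, JHEP 03, 054 (2007).

\end{document}
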